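# Explicit Keyless Authentication of Quantum States Against Shallow Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transmission of a quantum state past an adversary who knows the code, may act on every qubit, and is limited only by the depth of its circuit. The sender and receiver share neither a key nor a public random string. The receiver must recover the state or reject.

We give an explicit, efficient code for this task. It encodes $N-O(N/\log N)$ qubits into $N$ qubits and has error at most $2^{-\lfloor N^{1/30}\rfloor}$ against every circuit of depth at most $\frac1{30}\log_2N$, with any connectivity and any number of ancillas. The same bound holds for every channel whose light cones have size at most $N^{1/30}$, whatever its gate complexity. Earlier codes for circuit classes had to be sampled at random, and earlier explicit codes required Pauli errors or a fixed splitting of the codeword. An explicit code for superlogarithmic depth would imply a new lower bound for state preparation.

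Lastly, we show that over any memoryless quantum channel, authentication against such adversaries is possible at every rate below the quantum capacity.

## I. Introduction

A receiver authenticates a transmission if it outputs the message that was sent or else declares interference. Against an unrestricted adversary, this requires a secret key, whose length for quantum messages must grow linearly with the message [1]. Without a key the adversary must be restricted, and the task is also known as (relaxed) tamper detection.

In this paper, the restriction is on circuit depth. It models an adversary who holds the whole codeword for a short time. Classical codes are useless here, since even a circuit of depth zero can output a fixed valid codeword. Quantum codewords can be too entangled for a shallow circuit to prepare. However, the adversary is handed a genuine codeword, and may transform it or reuse its entanglement. The code must exclude all such attacks.

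### Related Work

Tamper detection codes were defined by Jafargholi and Wichs [2] and extended to unitary tampering by Boddu and Kapshikar [3]. Bergamaschi [4] gave explicit codes that detect all Pauli errors, and randomized codes for products of single-qubit channels. Bergamaschi and Boddu [5] gave explicit codes for three non-communicating shares with bounded entanglement. For split-state adversaries with unbounded entanglement, the weaker goal of non-malleability is attainable [6]. A single layer of two-qubit gates can cross any fixed splitting, so these results do not cover shallow circuits.

Broadbent, Kapshikar and Rochette [7] analyzed Haar-random codes against general families of channels, and asked for explicit constructions for families much larger than the Pauli group. In [8], they obtained efficient codes against all circuits of a given polynomial size. The main theorem there concerns classical messages at rates below $1/2$, and the code is drawn from a unitary design using a public random string. Classically, explicit non-malleable codes against local functions and small-depth circuits are known [9], [10].

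Our construction uses several earlier ideas.

- Hidden traps come from the trap code [11], and storing authentication data under secret sharing goes back to [12].
- Limited independence was used against local tampering in [9], and weights were used against permutations in [13].
- The use of hard-to-prepare states to prevent substitution is due to [4].
- Bakshi et al. [14] build classical tags against a myopic adversary by planting a known symbol on a tag-dependent set of positions amid random filler. They bound acceptance separately for each pair of sent and tested tags. Lemma V.4 is a test of this form.

### Our Contributions

Our main result, Theorem III.1, is to our knowledge the first explicit keyless authentication code against shallow quantum circuits, even for constant depth and a one-bit message. The table compares it with earlier codes.

| Code | Adversary | Message | Rate | Explicit |
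|---|---|---|---|---|
| [4] | Pauli errors | quantum | $1-o(1)$ | yes |
| [4] | single-qubit channels | quantum | $1-o(1)$ | no |
| [5] | three separated shares | quantum | near $1/11$ | yes |
| [8] | fixed polynomial size | classical | below $1/2$ | no |
| Theorem III.1 | light cones of size $N^{1/30}$ | quantum | $1-o(1)$ | yes |

The theorem answers the request of [7] for the class of shallow circuits. Our class contains every tensor product of unitaries on $\lfloor N^{1/30}\rfloor$ qubits, so it has doubly exponentially many well-separated members. The order of the design in [8] grows with the logarithm of the family size, so that method does not give an efficient code for this class. On the other hand, [8] covers deep circuits that we do not, and the randomized codes of [4] and [8] have smaller error.

The code is a quantum Reed–Solomon code in which a few secret positions are overwritten by entangled traps. The proof is a dichotomy. If the adversary is close to the identity on an average qubit, then its action on codewords is exponentially close to a correctable error. Otherwise it fails the trap test, even though it may change the receiver's description of where the traps are. The reason is that a shallow circuit cannot create a trap or shrink one. Each trap therefore keeps its size, and its size records one bit of the address of each of its qubits.

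We also allow the adversary a limited number of global gates and advice qubits (Corollary VI.1), and show that authentication costs no rate over noisy channels (Corollary VI.2).

### Organization

Section II defines the model, and Section III gives the code and the main theorem. Sections IV and V treat the two sides of the dichotomy. Section VI gives consequences and limits, and Section VII lists open questions. Two proofs are placed in the appendices.

## II. Preliminaries

*Notation:* Logarithms are to base 2, and $[m]=\{1,\dots,m\}$. We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and $P_x$ for the Pauli $P\in\{I,X,Y,Z\}$ on qubit $x$. A state of a register, possibly entangled with other registers, is *$t$-uniform* if any $t$ qubits of that register are maximally mixed.

### A. Adversary model

The adversary receives $N$ input systems and appends finitely many finite-dimensional ancillas, each in its own pure state. We call the inputs and ancillas *sources*. It applies a unitary $U$, forwards $N$ output systems, and keeps the rest. We write $V$ for the resulting isometry and $\Phi$ for the channel from inputs to outputs. Inputs and outputs are qubits, except in Section VI-B.

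**Definition II.1 (Local adversary).** The adversary is *$\ell$-local* if each output $y$ has a set $\Gamma(y)$ of sources, called its *cone*, such that:

1. $\Gamma(y)$ contains input $y$, and $U^\dagger BU$ acts only on $\Gamma(y)$ for every operator $B$ on output $y$;
2. $|\Gamma(y)|\le\ell$, and each source lies in at most $\ell$ cones.

A depth-$D$ circuit of two-qubit gates that forwards its input wires is $2^D$-local. An operator on several outputs pulls back to the union of their cones. Two outputs are *adjacent* if their cones meet. Each output is adjacent to at most $\ell^2$ outputs, including itself.

### B. Authentication codes and error

We describe the encoder and decoder in purified form.

**Definition II.2.** A *$(k,N)$ authentication code* consists of an isometry $\mathsf E$ and a contraction $\mathsf A$. The encoder $\mathsf E$ maps $k$ message qubits to $N$ transmitted qubits and a private register. The accepting branch $\mathsf A$ of the decoder maps $N$ received qubits to $k$ message qubits and a private register. The code is *correct* if $\mathsf{AE}=I\otimes|\xi\rangle$ for a unit vector $\xi$. Its *error* against $V$ is
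$$\mathrm{err}(V)=\min_\xi\big\|\mathsf AV\mathsf E-I\otimes|\xi\rangle\big\|,$$
where $\xi$ ranges over all vectors on the private registers and the adversary's register.

**Remark II.3.** Suppose $\mathrm{err}(V)\le\epsilon\le1$, and let the message $\psi$ be entangled with a reference. The unnormalized state on acceptance is within $3\epsilon$ in trace norm of $\psi\otimes|\xi\rangle\langle\xi|$, where $\xi$ does not depend on $\psi$. Thus an accepted message is intact, and neither the acceptance probability nor the adversary's register on acceptance depends on it. Up to constant factors in the error, this gives tamper detection [4], non-malleability [6] and everlasting secrecy [8].

A code is *explicit* if a deterministic polynomial-time algorithm, given $N$, describes its encoder and decoder. The encoder may use private randomness.

### C. Two standard tools

**Lemma II.4 (Quantum Reed–Solomon codes [15], [16]).** Let $4t<s<2^d$. There is an explicit isometry $C$ from $(s-4t)d$ qubits to $sd$ qubits all of whose encoded states are $t$-uniform. There is also an explicit decoding isometry $W$ such that, for every Pauli string $E$ of weight at most $t$, $WEC=I\otimes|\eta_E\rangle$ for some vector $\eta_E$. Both have circuits of size $\mathrm{poly}(s,d)$.

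This is the CSS code of the nested Reed–Solomon codes over $\mathbb F_{2^d}$ of length $s$ and dimensions $2t$ and $s-2t$. It is pure and has distance $2t+1$.

**Lemma II.5 ([17, Lemma 2.3]).** Let $r\ge4$ be even, and let $Y$ be a sum of $r$-wise independent $[0,1]$-valued random variables, with mean $\mu$. Then, for $A>0$,
$$\Pr(|Y-\mu|\ge A)\le8\left(\frac{r\mu+r^2}{A^2}\right)^{r/2}.$$

## III. The Code and the Main Theorem

### A. Construction

Throughout, $N$ is sufficiently large. Let $p$ be the largest prime not exceeding $\frac N2(1-3/\log N)$, and set
$$n=2p,\quad d=\lceil\log n\rceil,\quad s=\lfloor n/d\rfloor,\quad t=\lfloor n/d^2\rfloor,\quad \ell=\lfloor N^{1/30}\rfloor.$$
The prime number theorem with its classical error term gives $n=N-O(N/\log N)$. The first $n$ qubits form the *main register*, and the rest form the *seed register*.

*Addresses.* Identify the main positions with the $d$-bit binary expansions of $0,\dots,p-1$ and their bitwise complements. For $j\in[d]$ and $v\in\{0,1\}$, exactly $p$ positions $x$ have $x_j=v$.

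*Traps.* A *type* is a triple $(\sigma,j,v)\in\{X,Z\}\times[d]\times\{0,1\}$. Number the types by $\tau\in[g]$, where $g=4d$. For a type $\tau=(\sigma,j,v)$, let $H_\tau=\{x:x_j=v\}$, and fix a bijection $h_\tau:\mathbb F_p\to H_\tau$. A trap of type $\tau$ is the state
$$|\Omega_\tau\rangle=\tfrac{\sqrt3}{2}\,|{+_\sigma}\rangle^{\otimes m_\tau}+\tfrac12\,|{-_\sigma}\rangle^{\otimes m_\tau},\qquad m_\tau=\ell^2+\tau,$$
where $|{\pm_\sigma}\rangle$ are the eigenvectors of $\sigma$. Note that $\ell^2<m_\tau\le2\ell^2$, and that the size strictly increases with $\tau$. We use $R=\ell^{11}$ traps of each type. Their qubits are indexed by *slots* $u=(\tau,r,i)$, with $r\in[R]$ and $i\in[m_\tau]$. There are $L\le8d\ell^{13}$ slots, which we identify with distinct elements of $\mathbb F_p$.

*Seeds.* A *seed* is a polynomial $f$ over $\mathbb F_p$ of degree less than $2\ell$. It places slot $u=(\tau,r,i)$ at position $x_u=h_\tau(f(u))$. For uniform $f$, these positions are $2\ell$-wise independent, and $x_u$ is uniform on $H_\tau$. A seed is *valid* if its $L$ positions are distinct. A uniform seed is invalid with probability at most $L^2/p\le1/2$.

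*Encoder.*

1. Draw a uniform valid seed $f$ by rejection sampling. This takes at most two trials in expectation.
2. Encode the message with $C$ into the first $sd$ main qubits.
3. Write the coefficients of $f$ as $2\ell$ elements of $\mathbb F_{2^d}$. Take these as the lowest coefficients of an otherwise uniform polynomial of degree less than $2\ell+t$. Store its values at $2\ell+t$ fixed nonzero points in the seed register.
4. Make every unused qubit of both registers maximally mixed.
5. Discard the qubits at the positions $x_u$ and put the traps in their place.

Any $t$ of the values in step 3 are uniform given $f$. Hence, **for every $f$ and every message, the $N$-qubit state before step 5 is $t$-uniform.**

*Decoder.*

1. Measure the stored values in the computational basis and interpolate. Reject unless the lowest $2\ell$ coefficients represent a valid seed $f'$.
2. Test each trap, at the positions given by $f'$, with the projector onto its state. Reject if any test fails. Let $\Pi_{f'}$ be the product of these projectors.
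3. Apply $W$ and output the message.

**Theorem III.1.** For all sufficiently large $N$, this is an explicit, correct $(k,N)$ authentication code with $k=N-O(N/\log N)$. The encoder runs in expected polynomial time and the decoder in polynomial time. For every $\ell$-local adversary $V$, where $\ell=\lfloor N^{1/30}\rfloor$,
$$\mathrm{err}(V)\le2^{-\ell}.$$
In particular, this holds for every circuit of two-qubit gates of depth at most $\frac1{30}\log N$.

### B. The dichotomy

For an operator $B$ with the same domain and codomain as $V$, and a main position $x$, define
$$T_x(B)=\frac14\sum_PP_xBP_x,\qquad \partial_x=\mathrm{id}-T_x.$$
Here the left Pauli acts on output $x$ and the right Pauli on input $x$. The maps $T_x$ are commuting projections, and $T_x(B)$ acts as the identity from input $x$ to output $x$. For a set $S$, we write $T_S$ and $\partial_S$ for the products over $x\in S$.

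**Definition III.2 (Disturbance).** Let $\delta_x=2^{-N}\operatorname{tr}[(\partial_xV)^\dagger(\partial_xV)]$. The *disturbance* of $V$ is $\delta(V)=\frac1n\sum_x\delta_x$, where the sum is over main positions.

The number $\delta_x$ is the influence of qubit $x$, in the sense of [18]. Set
$$\theta=\ell^{-4}d^{-5},\qquad w=\lfloor t/(2\ell^2)\rfloor.$$
Since $d=\Theta(\log\ell)$ and $n\ge\ell^{30}/2$, for large $N$ we have
$$L\ell\le t/4,\qquad w\ge L+\ell,\qquad en\sqrt\theta\le w/2,\qquad L^2\ell^2/p\le2^{-4}.\tag{1}$$

The theorem rests on the following two lemmas.

**Lemma III.3.** If $V$ is $\ell$-local and $\delta(V)\le\theta$, then $\mathrm{err}(V)\le2^{-\ell}$.

**Lemma III.4.** If $V$ is $\ell$-local and $\delta(V)>\theta$, then for every message the decoder accepts with probability at most $2^{-2\ell}$.

*Proof of Theorem III.1.* The message length is $k=(s-4t)d=N-O(N/\log N)$, and efficiency is clear from the construction. Without an adversary, $f'=f$ and all tests pass. The $L\le t$ overwritten qubits are then corrected by $W$, so the code is correct.

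If $\delta(V)\le\theta$, apply Lemma III.3. Otherwise Lemma III.4 gives $\|\mathsf AV\mathsf E\|\le2^{-\ell}$, and we take $\xi=0$. ∎

## IV. Adversaries of Small Disturbance

An adversary of small disturbance may act on every qubit, and need not be close to the identity in operator norm. We show that on $t$-uniform states it is nevertheless close to a combination of low-weight errors. We first compute the effect of several derivatives.

**Lemma IV.1.** Let $S$ be a set of pairwise non-adjacent main positions with $|S|\ell\le t$. For every unit vector $\varphi$ that is $t$-uniform on the inputs,
$$\|(\partial_SV)\varphi\|^2=\prod_{x\in S}\delta_x.$$

*Proof.* Write $V=UJ$, where $J$ appends the ancillas. The operator
$$D_x=I-\frac14\sum_P(U^\dagger P_xU)P_x$$
acts only on $\Gamma(x)$. If $B$ acts only on sources outside $\Gamma(x)$, then $\partial_x(UBJ)=UD_xBJ$. The cones of $S$ are disjoint, so induction gives $\partial_SV=U\big(\prod_{x\in S}D_x\big)J$.

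These cones contain at most $t$ inputs. On their union, $J\varphi$ is therefore a product of maximally mixed inputs and pure ancillas. The expectation of $\prod_xD_x^\dagger D_x$ factors, and the factor for $x$ is $\delta_x$. ∎

**Lemma IV.2.** If $\delta(V)\le\theta$, then $V=V_{\rm lo}+V_{\rm hi}$, where:

1. $V_{\rm lo}$ is a sum of terms $E\otimes B$, in which $E$ is a Pauli string of weight at most $t/2$ on the main register and $B$ acts only on the seed register and the adversary's register;
2. $\|V_{\rm hi}\varphi\|\le2^{-w}$ for every unit vector $\varphi$ that is $t$-uniform on the inputs.

*Proof.* We expand $V$ along a binary tree by scanning the main positions in order. If the current position $x$ is adjacent to a previously selected position, skip it. Otherwise split the current term using $\mathrm{id}=T_x+\partial_x$, and call $x$ *selected* on the second branch. A branch stops when $w$ positions are selected or the scan ends.

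Each leaf is determined by its set $S$ of selected positions, which are pairwise non-adjacent. Its term is $T_F\partial_SV$, where $F$ is the set of positions at which the first branch was taken. Let $V_{\rm lo}$ be the sum of the leaves with $|S|<w$, and $V_{\rm hi}$ the sum of the others.

If $|S|<w$, then $F$ contains every main position not adjacent to $S$. The term thus acts as the identity on all but $w\ell^2\le t/2$ main positions. Expanding in Pauli strings gives the first claim.

If $|S|=w$, the term is an average of operators $Q(\partial_SV)Q$ over Pauli strings $Q$. Each $Q\varphi$ is $t$-uniform, so Lemma IV.1 bounds the norm of the term on $\varphi$ by $\prod_{x\in S}\sqrt{\delta_x}$. By the Cauchy–Schwarz inequality and (1),
$$\|V_{\rm hi}\varphi\|\le\frac{\big(\sum_x\sqrt{\delta_x}\big)^w}{w!}\le\left(\frac{en\sqrt\theta}{w}\right)^w\le2^{-w}.$$
∎

*Proof of Lemma III.3.* Fix a valid seed $f$ and a unit message vector $\psi$. Before step 5, the purified state is $\varphi=C\psi\otimes\chi_f$, where $\chi_f$ does not depend on $\psi$. Step 5 swaps $L$ qubits with a private register holding the product $\Omega$ of all traps. The Pauli expansion of the swap shows that the result is
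$$\mathsf E_f\psi=2^{-L}\sum_QQ\varphi\otimes Q\Omega,\tag{2}$$
where $Q$ runs over the $4^L$ Pauli strings on the trap positions. Each $Q\varphi$ is $t$-uniform. Hence, by (1),
$$\|\mathsf AV_{\rm hi}\mathsf E_f\psi\|\le2^{L-w}\le2^{-\ell}.$$

Now expand $\mathsf AV_{\rm lo}\mathsf E_f\psi$ over the outcomes of the seed measurement. For each outcome, $\Pi_{f'}$ is a combination of Pauli strings of weight at most $L$. By (2) and Lemma IV.2, each resulting term applies to $C\psi$ a Pauli string of weight at most $t/2+2L\le t$, followed by $W$. Lemma II.4 gives
$$\mathsf AV_{\rm lo}\mathsf E_f\psi=\psi\otimes\xi_f,$$
with $\xi_f$ independent of $\psi$. Different seeds are orthogonal in the encoder's private register, so the bound $2^{-\ell}$ also holds for their superposition $\mathsf E$. ∎

## V. Adversaries of Large Disturbance

Throughout this section, $V$ is $\ell$-local and $\delta(V)>\theta$. The received seed $f'$ may depend arbitrarily on the sent seed $f$. We therefore show that for almost every $f$, the test of *every* $f'$ fails with overwhelming probability.

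### A. A type that witnesses the disturbance

For $\sigma\in\{X,Z\}$ and main positions $x,y$, let
$$a_\sigma(y,x)=2^{-N}\operatorname{tr}[V^\dagger\sigma_yV\sigma_x]\in[-1,1].$$
This is zero unless $x\in\Gamma(y)$. Call $y$ a *$\sigma$-copy* of $x$ if $a_\sigma(y,x)\ge0.9$. For $\tau=(\sigma,j,v)$ and $x\in H_\tau$, define the *cost*
$$c_\tau(x)=\begin{cases}1-a_\sigma(y,x)&\text{if $x$ has exactly one $\sigma$-copy $y$, and }y\in H_\tau,\\1&\text{otherwise.}\end{cases}$$
The costs lie in $[0,1]$ and depend only on $V$.

**Lemma V.1.** There is a type $\tau^*$ for which the average of $c_{\tau^*}$ over $H_{\tau^*}$ is at least $2\theta/g$.

*Proof.* Fix $x$ and write $V=\sum_PP_x\otimes V_P$. The numbers $\nu_P=2^{-(N-1)}\operatorname{tr}V_P^\dagger V_P$ sum to one, and
$$\delta_x=\nu_X+\nu_Y+\nu_Z,\quad 1-a_Z(x,x)=2(\nu_X+\nu_Y),\quad 1-a_X(x,x)=2(\nu_Z+\nu_Y).$$
Thus $\delta_x\le\sum_\sigma(1-a_\sigma(x,x))/2$. We claim that
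$$\frac{1-a_\sigma(x,x)}2\le\sum_{j=1}^dc_{(\sigma,j,x_j)}(x).$$
This is clear if some term on the right equals 1. Otherwise $x$ has a unique $\sigma$-copy $y$, and $y_j=x_j$ for all $j$. Then $y=x$, and every term equals $1-a_\sigma(x,x)$.

Summing over $\sigma$ and $x$ gives $2p\theta<\sum_\tau\sum_{x\in H_\tau}c_\tau(x)$. Since $|H_\tau|=p$, the lemma follows. ∎

Given a valid seed $f$, call a main output *crowded* if its cone contains at least two trap positions of $f$. Call $f$ *good* if at most $2\ell^2$ outputs are crowded and
$$\sum_{r=1}^Rc_{\tau^*}\big(x_{(\tau^*,r,1)}\big)\ge\frac{R\theta}{g}=\frac{\ell^7}{4d^6}.\tag{3}$$

**Lemma V.2.** A uniform valid seed is good with probability at least $1-4\cdot2^{-4\ell}$.

The proof is in Appendix A.

### B. Testing one seed against another

Fix valid seeds $f$ and $f'$. We call the traps of $f$ *sent* and those of $f'$ *tested*, and we identify each trap with its set of positions. Let $\mu_f$ be the $N$-qubit state that consists of the sent traps and is maximally mixed elsewhere.

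For a tested trap $G'$, let $\gamma(G')$ be the probability that its test fails on $\Phi(\mu_f)$. Call $G'$ *clean* if it contains no crowded output. Call it *sound* if it is clean and $\gamma(G')\le0.01$.

The next lemma says that a sound trap must be made from a sent trap that is no larger. It is proved in Appendix B.

**Lemma V.3.** There is an injection $\mathrm{src}$ from sound tested traps to sent traps such that:

1. $|\mathrm{src}(G')|\le|G'|$;
2. if $G'$ and $\mathrm{src}(G')$ have the same type $\tau$, then every $x\in\mathrm{src}(G')$ that lies in the cone of no crowded output satisfies $c_\tau(x)\le4\gamma(G')$.

**Lemma V.4.** If $f$ is good and $f'$ is valid, then
$$\operatorname{tr}[\Pi_{f'}\Phi(\mu_f)]\le2^{-2\ell d-4\ell}.$$

*Proof.* Let $\Sigma$ be the sum of $\gamma(G')$ over all clean tested traps. We first show that $\Sigma$ is large, and then use independence among the tests.

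*Step 1: Counting.* Let $K$ be the number of tested traps that are not sound. Tested traps are disjoint and $f$ is good, so $K\le2\ell^2+100\Sigma$.

At least $R\tau^*-K$ sound tested traps have type at most $\tau^*$. By Lemma V.3, their images under $\mathrm{src}$ are distinct and have type at most $\tau^*$. Only $R(\tau^*-1)$ sent traps have smaller type, so at least $R-K$ of these images have type exactly $\tau^*$. Their preimages are no smaller, and hence also have type $\tau^*$.

At most $2\ell^3$ positions lie in the cones of crowded outputs. Thus part 2 of Lemma V.3 applies to all but $K+2\ell^3$ of the terms in (3). Bounding each remaining term by 1 gives
$$\frac{\ell^7}{4d^6}\le K+2\ell^3+4\Sigma\le4\ell^3+104\Sigma.$$
For large $N$, it follows that $\Sigma\ge\ell^7/(500d^6)$.

*Step 2: Independence.* The state of the sources is a product over *units*, where a unit is a sent trap or a single other source. Join two clean tested traps by an edge if their cones meet a common unit.

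The cones of a clean trap contain at most $2\ell^3$ sources, and they meet at most $2\ell^2$ sent traps. A source lies in at most $\ell$ cones, and a sent trap meets at most $2\ell^3$ cones. Each vertex, together with its neighbors, therefore accounts for at most $2\ell^4+4\ell^5\le6\ell^5$ tested traps.

Color the graph greedily with $6\ell^5$ colors. In some color class, the values $\gamma(G')$ sum to at least $\Sigma/(6\ell^5)$. The tests in this class pull back to disjoint sets of units, so they are independent. All of them pass with probability at most
$$\exp\left(-\frac{\Sigma}{6\ell^5}\right)\le\exp\left(-\frac{\ell^2}{3000d^6}\right)\le2^{-2\ell d-4\ell}.$$
∎

*Proof of Lemma III.4.* Let $\rho_f$ be the transmitted state for seed $f$ and an arbitrary message. The seed measurement and the trap tests act on different qubits. Hence
$$\Pr(\text{accept}\mid f)\le\sum_{f'\text{ valid}}\operatorname{tr}[\Pi_{f'}\Phi(\rho_f)].$$
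Each $\Pi_{f'}$ pulls back to at most $L\ell\le t$ inputs. On any $t$ inputs, $\rho_f$ agrees with $\mu_f$, because the state before step 5 is $t$-uniform. We may therefore replace $\rho_f$ by $\mu_f$ in each term.

There are at most $2^{2\ell d}$ seeds. By Lemma V.4, the sum is at most $2^{-4\ell}$ when $f$ is good. By Lemma V.2, the total acceptance probability is at most $5\cdot2^{-4\ell}\le2^{-2\ell}$. ∎

## VI. Consequences and Limits

### A. Global gates and advice

A single unbounded gate can destroy locality. However, the small error in Theorem III.1 lets the code absorb many such gates.

**Corollary VI.1.** Take a circuit of two-qubit gates of depth at most $\frac1{30}\log N$. Insert $u$ further gates anywhere, each of which is a two-qubit gate, a Toffoli gate of any size, or a fan-out gate of any size. Let $a$ ancilla qubits start in an arbitrary joint pure state. If $u+a\le\ell/4$, then the error is at most $2^{-\ell/2}$.

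*Proof.* Each inserted gate is a combination of Pauli strings whose coefficients have absolute sum at most 4. For a two-qubit gate, this follows from the Cauchy–Schwarz inequality. A Toffoli gate is the identity minus twice a stabilizer projector, and a fan-out gate is a signed half-sum of four Pauli strings. The advice is a combination of basis states whose coefficients have absolute sum at most $2^{a/2}$.

Pauli strings do not enlarge cones. Hence $V=\sum_ic_iV_i$, with each $V_i$ an $\ell$-local adversary and $\sum_i|c_i|\le2^{\ell/2}$. Finally, $\mathrm{err}$ is a seminorm by Definition II.2. ∎

### B. Noisy channels

Let $\mathcal N$ be a finite-dimensional quantum channel with quantum capacity $Q(\mathcal N)$. Call a rate *achievable with authentication* if there are codes of that rate on $M$ channel uses such that, as $M\to\infty$:

1. under $\mathcal N^{\otimes M}$, the decoder accepts and recovers the message with vanishing error in diamond norm;
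2. the error $\mathrm{err}(V)$ vanishes uniformly over all $M^{1/31}$-local adversaries $V$ that replace $\mathcal N^{\otimes M}$.

The second condition covers shallow tampering before the noise, after it, or in place of it. The next result is a quantum counterpart of the absence of rate loss shown in [19] for classical oblivious adversaries.

**Corollary VI.2.** The supremum of the rates achievable with authentication is $Q(\mathcal N)$.

*Proof.* The first condition gives the converse. For achievability, fix $0<r<Q(\mathcal N)$. For large $b$, there are codes that send $h=\lfloor rb\rfloor$ qubits over $b$ uses of $\mathcal N$ with diamond-norm error $2^{-\Omega(b)}$ [20]. Take $b=\lceil\log^2M\rceil$ and $N=h\lfloor M/b\rfloor$. Apply this inner code to consecutive groups of $h$ qubits of our length-$N$ code.

The overall rate tends to $r$. Without an adversary, the error is at most $M2^{-\Omega(b)}\to0$.

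For the second condition, regard the inner encoders and decoders as part of the adversary, each with one ancilla. Each acts on $O(b)$ systems, so the combined adversary is $O(b^2M^{1/31})$-local. This is at most $\lfloor N^{1/30}\rfloor$ for large $M$, and Theorem III.1 applies. ∎

### C. The depth barrier

**Remark VI.3.** Suppose a correct code has error below $1/4$ against all circuits of depth $D+1$. Then no depth-$D$ circuit prepares the encoding of $|0^k\rangle$ to within trace distance $1/2$. Otherwise, one layer of swaps would substitute that state, and the decoder would accept $|0^k\rangle$ with probability at least $1/2$ when $|1^k\rangle$ was sent.

An explicit, efficient code for depth $\omega(\log N)$ would thus give efficiently preparable states that require superlogarithmic depth, even with ancillas. To our knowledge, no such lower bound is known.

## VII. Conclusions

We have constructed explicit keyless authentication codes for quantum messages with rate approaching one and error $2^{-N^{\Omega(1)}}$. They are secure against circuits of depth $\Omega(\log N)$, and this order cannot be improved without a new circuit lower bound.

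Several questions remain. We have not optimized the exponent $1/30$, and we do not know whether light cones of size $N^{1-o(1)}$ can be handled. Our proof does not cover general Clifford circuits, or constant-depth circuits with arbitrarily many unbounded Toffoli gates. Finally, authentication is impossible against unlimited advice, and it would be interesting to obtain explicit non-malleable codes in that setting.

## Appendix A: Proof of Lemma V.2

First let $f$ be uniform over all seeds. Say that two slots *conflict* if their positions lie in a common cone. At most $\ell^2$ positions share a cone with a given position. By $2\ell$-wise independence and (1), the probability that there are $\ell$ disjoint conflicting pairs is at most
$$L^{2\ell}(\ell^2/p)^\ell\le2^{-4\ell}.$$
If there are not, a maximal family of disjoint conflicting pairs contains fewer than $2\ell$ slots. The cone of each crowded output contains the position of one of these slots. Each position lies in at most $\ell$ cones, so at most $2\ell^2$ outputs are crowded.

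Next, the left side of (3) is a sum of $2\ell$-wise independent $[0,1]$-valued variables. By Lemma V.1, its mean $\mu$ is at least $2R\theta/g=\ell^7/(2d^6)$. Lemma II.5, with $r=2\ell$ and $A=\mu/2$, shows that (3) fails with probability at most
$$8(16\ell/\mu)^\ell\le2^{-4\ell}.$$

Conditioning on validity at most doubles the sum of these two probabilities. ∎

## Appendix B: Proof of Lemma V.3

We compare two experiments. In the *real* experiment, the adversary receives $\mu_f$. In the *dephased* experiment, each sent trap $G$ has an independent sign $b_G$, equal to $+1$ with probability $3/4$. Every qubit of $G$ is prepared in the eigenstate with eigenvalue $b_G$ of that trap's Pauli, and all other inputs are maximally mixed.

The two input states agree on any set of inputs that omits at least one qubit of each trap. Hence any two uncrowded outputs have the same joint state in both experiments.

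Let $A_y\in\{\pm1\}$ be the outcome of a Pauli measurement on output $y$. Suppose $y$ is uncrowded, its cone contains $x\in G$, and we measure the Pauli $\sigma$ of $G$. Then $\mathbb E[A_y\mid b_G]$ is affine in $b_G$ with slope $a_\sigma(y,x)$. Writing $e_\pm=\Pr(A_y\ne b_G\mid b_G=\pm1)$, we get $1-a_\sigma(y,x)=e_++e_-$. Therefore
$$\tfrac14\big(1-a_\sigma(y,x)\big)\le\Pr(A_y\ne b_G)\le1-a_\sigma(y,x).\tag{4}$$

Fix a sound tested trap $G'$, put $\gamma=\gamma(G')\le0.01$, and measure each $y\in G'$ in the basis of $G'$. Purify the output state of the real experiment. Its normalized projection onto the test has squared overlap $1-\gamma$ with it, and is a product of the ideal trap state on $G'$ with a state of everything else. So the output state is within trace distance $\sqrt\gamma$ of such a product. For $y,y'\in G'$, we obtain
$$\Pr(A_y\ne A_{y'})\le\gamma,\qquad\big|\Pr(A_y=1)-\tfrac34\big|\le\sqrt\gamma.\tag{5}$$
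The first bound holds because the ideal trap state gives equal outcomes. Both bounds also hold in the dephased experiment, since $G'$ is clean.

**Claim 1.** *There is a sent trap $G$ such that the cone of every $y\in G'$ contains a position $x(y)\in G$, and $\Pr(A_y\ne b_G)\le\gamma$.*

Fix $y\in G'$. Since $|G'|>\ell^2$, some $y'\in G'$ is not adjacent to $y$. Given all the signs, the sources are in a product state, so $A_y$ and $A_{y'}$ are independent. Let $\hat A$ be the more likely value of $A_y$ given the signs, with ties resolved to $+1$. An independent variable cannot predict $A_y$ better than $\hat A$ does. Hence, by (5),
$$\Pr(A_y\ne\hat A)\le\Pr(A_y\ne A_{y'})\le\gamma.$$

As $y$ is uncrowded, $\hat A$ depends on at most one sign, that of a trap meeting $\Gamma(y)$. So $\Pr(\hat A=1)\in\{0,\frac14,\frac34,1\}$. By (5), this probability is within $\gamma+\sqrt\gamma<\frac14$ of $\frac34$. It follows that $\hat A=b_G$ for a trap $G$ meeting $\Gamma(y)$.

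Two distinct signs disagree with probability $3/8$. If two outputs in $G'$ gave different traps, their outcomes would disagree with probability at least $3/8-2\gamma>\gamma$, contradicting (5). This proves the claim. We set $\mathrm{src}(G')=G$.

**Claim 2.** *The map $y\mapsto x(y)$ from $G'$ to $G$ is onto.*

Since $G'$ is clean, it suffices to show that every $x\in G$ lies in the cone of some output in $G'$. Suppose $x$ does not. In the real experiment, measure the Pauli of $G$ on input $x$ before the attack, with outcome $b$. This leaves the state of $G'$ unchanged. For $y\in G'$, the pair $(b,A_y)$ is distributed as $(b_G,A_y)$ in the dephased experiment.

Condition on $b=-1$, which has probability $1/4$. By Claim 1, the conditional probability that $A_y=1$ is at most $4\gamma\le0.04$. But the test of $G'$ fails with conditional probability at most $4\gamma$. As in (5), the conditional probability that $A_y=1$ is then at least $\frac34-2\sqrt\gamma\ge0.55$. This contradiction proves the claim.

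**Claim 3.** *If $z\notin G'$ is an uncrowded main output, then $\Pr(A_z\ne b_G)\ge0.14$ for any Pauli measurement on $z$.*

Take $y\in G'$. In the real experiment, the law of $(A_y,A_z)$ is within variational distance $\sqrt\gamma$ of a product law in which $A_y=1$ with probability $3/4$. Under any such law, the two variables disagree with probability at least $1/4$. Thus $\Pr(A_y\ne A_z)\ge\frac14-\sqrt\gamma$, in both experiments. Claim 1 now gives
$$\Pr(A_z\ne b_G)\ge\tfrac14-\sqrt\gamma-\gamma\ge0.14.$$

We can now finish the proof. Tested traps are disjoint, so Claims 1 and 3 show that two sound traps cannot have the same image under $\mathrm{src}$. Claim 2 gives part 1.

For part 2, let $G'$ and $G$ both have type $\tau=(\sigma,j,v)$. They have equal size, so $y\mapsto x(y)$ is a bijection. Let $x=x(y)$ lie in the cone of no crowded output. By Claim 1 and (4),
$$a_\sigma(y,x)\ge1-4\gamma\ge0.96,$$
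so $y$ is a $\sigma$-copy of $x$.

Let $z$ be any $\sigma$-copy of $x$. Then $x\in\Gamma(z)$, so $z$ is uncrowded, and (4) gives $\Pr(A_z\ne b_G)\le0.1$. By Claim 3, $z\in G'$. Hence $x(z)=x$, and so $z=y$. The $\sigma$-copy is therefore unique, and it lies in $G'\subseteq H_\tau$. We conclude that $c_\tau(x)=1-a_\sigma(y,x)\le4\gamma$. ∎
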